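# Interface currents from a cubic trace identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotani, Schulz-Baldes and Villegas-Blas proved that the current along the interface of two disordered insulators is a Fredholm index and equals the difference of the two Chern numbers. We give a short, self-contained proof of both statements. It rests on the identity
$$\operatorname{Tr}F\big[[F,\alpha],[F,\beta]\big]=3\operatorname{Tr}\beta F[F,\alpha]F,$$
which holds for any matrix $F$ when $\alpha$ and $\beta$ commute. We apply it to a smoothed Fermi function $F$ of the interface Hamiltonian. The left side gives the two Chern numbers and the right side gives the current. The half-plane bulk–edge correspondence is not assumed; it follows as a special case.

## 1. Statements

We work on $\ell^2(\mathbb Z^2;\mathbb C^d)$. An operator $A$ has $d\times d$ blocks $A_{ab}$. We write $\operatorname{tr}$ for the trace of a block and $\operatorname{Tr}$ for the operator trace. A function $\alpha$ on $\mathbb Z^2$ acts by multiplication, so
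$$[A,\alpha]_{ab}=A_{ab}(\alpha_b-\alpha_a).$$
Let $X_1,X_2$ be the coordinate functions. Let $\Lambda$ and $\Theta$ be the indicator functions of $\{a_1\ge0\}$ and $\{a_2\ge0\}$.

An *interface* consists of self-adjoint operators $H,H_+,H_-$, constants $M,R>0$ and an open interval $\Delta$ such that:

* **(H1)** The three operators have norm at most $M$, and their $(a,b)$ blocks vanish for $|a-b|>R$.
* **(H2)** $H_{ab}=(H_\pm)_{ab}$ whenever $\pm a_2>R$.
* **(H3)** $\Delta$ is disjoint from the spectra of $H_+$ and $H_-$.

Let $P_\pm$ be the spectral projection of $H_\pm$ below $\Delta$. Fix a real $g\in C_c^\infty(\Delta)$ with $\int g=1$, and put
$$G(E)=\int_{-\infty}^Eg,\qquad U=e^{2\pi iG(H)}.$$
We regard $\Lambda U\Lambda$ as an operator on the range of $\Lambda$.

In an *ergodic interface*, the operators depend measurably on a point $\omega$ of a probability space with an ergodic, measure-preserving $\mathbb Z^2$-action $(T_1,T_2)$. Conditions (H1)–(H3) hold almost surely, with nonrandom $M,R,\Delta$. The families $H_\pm$ are covariant in both directions, and $H$ is covariant in direction 1.

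Covariance of $A$ in direction $j$ means $A_{T_j\omega}=S^*A_\omega S$, where $S$ is the unit shift in direction $j$ times a function of modulus one. That function may depend on the family and on $j$, so the two magnetic fields and their gauges are arbitrary. Set
$$\widehat{\mathcal T}(A)=\mathbb E\sum_{a:\,a_1=0}\operatorname{tr}A_{aa},\qquad
\operatorname{Ch}(P)=2\pi i\,\mathbb E\operatorname{tr}\big(P[[X_1,P],[X_2,P]]\big)_{00}.$$

**Theorem 1** (Theorems 1 and 2 of [KSV]). *For an ergodic interface, let $J_1=i[H,X_1]$. Almost surely $\Lambda U\Lambda$ is Fredholm and*
$$2\pi\,\widehat{\mathcal T}\big(g(H)J_1\big)=\operatorname{Ind}(\Lambda U\Lambda)=i\,\widehat{\mathcal T}\big((U^*-1)\,i[X_1,U]\big)=\operatorname{Ch}(P_+)-\operatorname{Ch}(P_-).$$

The Hamiltonian of [KSV] is $\widehat H_+\oplus\widehat H_-+K$. Here $\widehat H_\pm$ are the half-plane restrictions of $H_\pm$, and $K$ is a bounded, finite-range, covariant coupling supported in a horizontal strip. This is an ergodic interface for large $M$ and $R$. As in [KSV], we do not assume that $T_1$ alone is ergodic.

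*Sign convention.* In [KSV] the current is printed as $i[X_1,H]$. With that sign, the two formulas for the index in their Theorem 1 differ by a factor $-1$, and part of their proof uses $e^{-2\pi iG(H)}$ in place of $U$. With the Heisenberg velocity $i[H,X_1]$, both of their theorems hold exactly as printed. This sign agrees with [DZ].

We obtain Theorem 1 by averaging a statement about a single configuration. Define the Kubo trace
$$\sigma(P)=2\pi i\operatorname{Tr}P\big[[P,\Lambda],[P,\Theta]\big].$$

**Theorem 2.** *For every interface, $\Lambda U\Lambda$ is Fredholm and*
$$2\pi i\operatorname{Tr}g(H)[H,\Lambda]=\operatorname{Ind}(\Lambda U\Lambda)=\operatorname{Tr}(U^*-1)[U,\Lambda]=\sigma(P_+)-\sigma(P_-).$$

## 2. Earlier proofs and what is new

The proof in [KSV] obtains the index formulas by comparing three cyclic cocycles and then using a Duhamel and Fourier series argument. It decouples the two half-planes by a homotopy. To reach the Chern numbers, it quotes the half-plane bulk–edge correspondence. That correspondence goes back to Hatsugai [Ha]. For disordered lattice models, the main proofs are these.

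* **K-theory.** This route is due to Kellendonk, Richter and Schulz-Baldes [KRS]; see also [PS]. Martinian and Stoiber [MS] recently treated general boundaries and interfaces using KK-theory.
* **Flux insertion.** Elbau and Graf [EG] extend the index of a pair of projections to non-projections. They move a flux across the boundary and control it by Schatten norm estimates. A further theorem [ASS, BES] identifies their bulk index with the Chern number.
* **Resolvent calculus.** Elgart, Graf and Schenker [EGS] insert a cutoff into the edge current and pass to the Kubo trace through Helffer–Sjöstrand integrals. Drouot and Zhu [DZ] follow this strategy for interfaces, including curved ones. It is the most direct earlier route from the current to the Kubo trace that I know.
* **Fredholm homotopy.** Fonseca, Shapiro, Sheta, Wang and Yamakawa [FSSWY] connect an edge index to a bulk index by short homotopies. Separate theorems identify these indices with the current and with the Kubo trace.

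**What is new is the proof, not the statements.** We evaluate the Kubo trace on $F=1-G(H)$, which is not a projection, and move the horizontal cut from one bulk to the other. The change is computed exactly by relabelling three summation indices (Lemma 3). One use of the Leibniz rule then identifies it with the current. I have not found this argument in the literature.

No resolvents, flux tubes, homotopies, K-theory or bulk index theorem are needed. The same identity also gives the almost sure constancy of the index. Beyond basic analysis and elementary properties of the trace, the only input is the Calderón–Fedosov formula, recalled in Section 6.

Several ingredients are known, and are proved again here:

* Lemma 1 uses the familiar polynomial approximation method for decay of matrix functions [DMS].
* Lemma 2 is essentially in [EG], where the weight $6(f-f^2)f'$ also appears.
* Writing the Kubo trace of a *projection* as a sum over triangles, and deducing that it does not depend on the cuts, is due to Kitaev [Ki, Appendix C]; see also [LT, Dr].
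* Sending a cut into the bulk is an idea of [EGS].
* The passage from step functions to position operators follows [ASS].

## 3. Locality

A function is *rapidly decaying* if it is bounded and is $O(r^{-N})$ for every $N$.

**Lemma 1.** *Let $v\in C^\infty(\mathbb R)$. There are polynomials $v_n$ with $v_n\to v$ and $v_n'\to v'$ uniformly on $[-M,M]$, and a nonincreasing, rapidly decaying function $\rho_v$ depending only on $v,M,R$, such that:*

*(a) the $(a,b)$ blocks of $v(H)$, $v(H_\pm)$ and $v_n(H)$ have norm at most $\rho_v(|a-b|)$;*

*(b) $\|v(H)_{ab}-v(H_\pm)_{ab}\|\le\rho_v(|a_2|)$ whenever $\pm a_2\ge0$.*

*Proof.* Expand $v(M\cos s)=\sum_{k\ge0}c_k\cos ks$. The $c_k$ decay rapidly, because this function is smooth and periodic. Thus $v=\sum_kc_kt_k$ on $[-M,M]$, where $t_k$ is the Chebyshev polynomial of degree $k$ defined by $t_k(M\cos s)=\cos ks$. On this interval $|t_k|\le1$ and $|t_k'|\le k^2/M$. Let $v_n$ be the partial sums, and let
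$$\rho_v(r)=2\sum_{k\ge r/R}|c_k|.$$
By (H1), the $(a,b)$ blocks of $t_k(H)$ and $t_k(H_\pm)$ vanish if $kR<|a-b|$. This gives (a).

If $kR<\pm a_2$, a path of at most $k$ hops starting at $a$ uses only blocks on which $H$ and $H_\pm$ agree. Hence $t_k(H)_{ab}=t_k(H_\pm)_{ab}$. This gives (b). ∎

We will often use the following count. If $\theta$ is the indicator function of a half-line $[m,\infty)$ and $s,t\in\mathbb Z$, then
$$\sum_{x\in\mathbb Z}\big(\theta(x+s)-\theta(x+t)\big)=s-t,\qquad\sum_{x\in\mathbb Z}\big|\theta(x+s)-\theta(x+t)\big|=|s-t|.\tag{1}$$
Recall also that an operator whose blocks are absolutely summable is trace class.

## 4. Traces at the interface

**Lemma 2.** *For $u\in C_c^\infty(\Delta)$ and $v\in C^\infty(\mathbb R)$, the operator $u(H)[v(H),\Lambda]$ is trace class. Its trace is the absolutely convergent sum*
$$\tau(u,v)=\sum_{a,b}\operatorname{tr}\big(u(H)_{ab}\,v(H)_{ba}\big)(\Lambda_a-\Lambda_b).\tag{2}$$
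*With $\nu=2\pi i\operatorname{Tr}g(H)[H,\Lambda]$, we have*
$$2\pi i\,\tau(u,v)=\nu\int uv'.\tag{3}$$

*Proof.* By (H3), $u(H_\pm)=0$. Lemma 1 therefore gives $\|u(H)_{ab}\|\le\rho_u(\max\{|a_2|,|a-b|\})$. Write $b=a+p$ and $c=b+q$, and sum over $a_1$ using (1):
$$\sum_{a,b,c}\|u(H)_{ab}\|\,\rho_v(|b-c|)\,|\Lambda_c-\Lambda_b|\le\sum_{a_2,p,q}\rho_u\big(\max\{|a_2|,|p|\}\big)\,\rho_v(|q|)\,|q_1|<\infty.$$
This proves the first two claims. By dominated convergence, it also gives $\tau(u,v_n)\to\tau(u,v)$.

Put $I(u)=\operatorname{Tr}u(H)[H,\Lambda]$. For the polynomial $v_n$, the Leibniz rule and cyclicity of the trace give
$$\tau(u,v_n)=\operatorname{Tr}v_n'(H)\,u(H)[H,\Lambda].$$
Letting $n\to\infty$, we get $\tau(u,v)=I(uv')$.

It remains to show that $I(\phi)=I(g)\int\phi$ for $\phi\in C_c^\infty(\Delta)$. Since $\Delta$ is an interval, $\phi-g\int\phi=\psi'$ for some $\psi\in C_c^\infty(\Delta)$. Choose $\chi\in C_c^\infty(\Delta)$ equal to $1$ near the support of $\psi$. The sum (2) is antisymmetric in its two arguments, so
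$$I(\psi')=I(\chi\psi')=\tau(\chi,\psi)=-\tau(\psi,\chi)=-I(\psi\chi')=0.\qquad∎$$

## 5. The cubic identity

In this section $F$ is any operator with $\|F_{ab}\|\le\rho(|a-b|)$ for some rapidly decaying $\rho$. Let $\Lambda^{(m)}$ and $\Theta^{(n)}$ be the indicator functions of $\{a_1\ge m\}$ and $\{a_2\ge n\}$. Define
$$\sigma_{m,n}(F)=2\pi i\operatorname{Tr}F\big[[F,\Lambda^{(m)}],[F,\Theta^{(n)}]\big],$$
so that $\sigma=\sigma_{0,0}$. The trace exists: by (1), the block norms of either product of the two inner commutators sum to at most $\sum_{p,q}\rho(|p|)\rho(|q|)|p||q|$.

Give the triangle $(a,b,c)$ the weight
$$w_{abc}=\operatorname{tr}(F_{ab}F_{bc}F_{ca}).$$
It satisfies
$$w_{abc}=w_{bca},\qquad|w_{a,a+p,a+q}|\le d\,\rho(0)\rho(|p|)\rho(|q|).\tag{4}$$
For functions $\alpha,\beta$ of at most linear growth, multiplying out the blocks gives
$$\operatorname{tr}\big(F[[F,\alpha],[F,\beta]]\big)_{aa}=\sum_{b,c}w_{abc}D_{abc},\tag{5}$$
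where
$$\begin{aligned}D_{abc}&=(\alpha_c-\alpha_b)(\beta_a-\beta_c)-(\beta_c-\beta_b)(\alpha_a-\alpha_c)\\&=\beta_a(\alpha_c-\alpha_b)+\beta_b(\alpha_a-\alpha_c)+\beta_c(\alpha_b-\alpha_a).\end{aligned}\tag{6}$$
For $\alpha=\Lambda^{(m)}$ and $\beta=\Theta^{(n)}$, apply (1) in each coordinate to the first line of (6). This gives
$$\sum_aD_{a,a+p,a+q}=p_1q_2-p_2q_1,\qquad\sum_a|D_{a,a+p,a+q}|\le2|q|\,|q-p|.\tag{7}$$
Only terms with $|a_2-n|\le|p|+|q|$ contribute to these sums, since otherwise $\beta_a=\beta_b=\beta_c$.

**Lemma 3.** *For integers $m$ and $k<l$,*
$$\sigma_{m,k}(F)-\sigma_{m,l}(F)=6\pi i\sum_{a:\ k\le a_2<l}\operatorname{tr}\big(F[F,\Lambda^{(m)}]F\big)_{aa}.\tag{8}$$
*If $F$ is a projection, then $\sigma_{m,n}(F)$ does not depend on $m$ or $n$.*

*Proof.* Take $\alpha=\Lambda^{(m)}$ and $\beta=\Theta^{(k)}-\Theta^{(l)}$, the indicator function of the strip $k\le a_2<l$. By (5), the left side of (8) is $2\pi i\sum_{a,b,c}w_{abc}D_{abc}$.

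Insert the second line of (6). The first of its three terms contributes
$$\sum_{a,b,c}w_{abc}\,\beta_a(\alpha_c-\alpha_b)=\sum_a\beta_a\operatorname{tr}\big(F[F,\alpha]F\big)_{aa}.$$
This converges absolutely by (4), because $\sum_a\beta_a|\alpha_{a+q}-\alpha_{a+p}|=(l-k)|q_1-p_1|$. The other two terms give the same sum after a cyclic relabelling of $a,b,c$. This proves (8).

If $F^2=F$, then $F[F,\alpha]F=0$, so $\sigma_{m,n}(F)$ does not depend on $n$. Exchanging the two coordinates shows that it does not depend on $m$. ∎

## 6. Proof of Theorem 2

We show that each quantity in the theorem equals $\nu$.

**The difference of the Kubo traces.** Let $f=1-G$ and $F=f(H)$. Then $f(H_\pm)=P_\pm$ and $f-f^2\in C_c^\infty(\Delta)$. By Lemma 1, Section 5 applies to $F$ and to $P_\pm$. In (8), take $m=0$, $k=-L$, $l=L$, and let $L\to\infty$.

*The left side.* Expand $\sigma_{0,\pm L}(F)-\sigma_{0,\pm L}(P_\pm)$ by (5), as a sum over triangles $(a,a+p,a+q)$. For fixed $p,q$, only triangles within a fixed distance of the line $a_2=\pm L$ contribute. By Lemma 1(b), the difference between their weights for $F$ and for $P_\pm$ tends to zero uniformly. By (4) and (7), dominated convergence applies to the sum over $p,q$, so the whole difference tends to zero.

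By Lemma 3, $\sigma_{0,\pm L}(P_\pm)=\sigma(P_\pm)$. Hence the left side of (8) tends to $\sigma(P_-)-\sigma(P_+)$.

*The right side.* The Leibniz rule gives
$$F[F,\Lambda]F=(F-F^2)[F,\Lambda]+[F,\Lambda](F-F^2)+[F^3-F^2,\Lambda].$$
The last term has zero diagonal blocks. For each of the other two, the sum of the traces of the diagonal blocks is the absolutely convergent sum (2) for $\tau(f-f^2,f)$. By (3), the right side of (8) therefore tends to
$$12\pi i\,\tau(f-f^2,f)=6\nu\int(f-f^2)f'=6\nu\int_1^0(s-s^2)\,ds=-\nu.$$
Thus $\nu=\sigma(P_+)-\sigma(P_-)$.

**The index.** Let $A=\Lambda U\Lambda$. On the range of $\Lambda$,
$$1-A^*A=\Lambda U^*(1-\Lambda)U\Lambda,\qquad1-AA^*=\Lambda U(1-\Lambda)U^*\Lambda.$$
By Lemma 1(a) and (1), the blocks of $(1-\Lambda)U\Lambda$ and $\Lambda U(1-\Lambda)$ are absolutely summable. So both operators above are trace class, and $A$ is Fredholm.

The nonzero eigenvalues of $A^*A$ and $AA^*$ agree, with multiplicities. This gives the Calderón–Fedosov formula
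$$\operatorname{Ind}A=\dim\ker A-\dim\ker A^*=\operatorname{Tr}(1-A^*A)-\operatorname{Tr}(1-AA^*).$$
In terms of blocks, it reads
$$\operatorname{Ind}A=\sum_{a,b}\operatorname{tr}\big((U^*)_{ab}U_{ba}\big)(\Lambda_a-\Lambda_b).$$
The terms with $a=b$ vanish, so we may replace $U^*$ by $U^*-1$. Put $v=e^{2\pi iG}$. Then $\bar v-1\in C_c^\infty(\Delta)$, and Lemma 2 gives
$$\operatorname{Ind}A=\operatorname{Tr}(U^*-1)[U,\Lambda]=\tau(\bar v-1,v)=\frac{\nu}{2\pi i}\int(2\pi i\,g-v')=\nu.\qquad∎$$

## 7. Proof of Theorem 1

All the bounds above are nonrandom, so expectations may be exchanged with the sums. Functions of a covariant operator are covariant. The phases of $S$ cancel in any product of blocks around a closed loop. Hence replacing $\omega$ by $T_j\omega$ in such a product just translates the loop by one step in direction $j$.

Let $P=P_\pm$. By this observation and Lemma 3, $\sigma(P)$ is invariant under $T_1$ and $T_2$. By ergodicity, it equals its expectation almost surely. The mean triangle weight $\mathbb E\,w_{a,a+p,a+q}$ of $P$ does not depend on $a$. So (5) and (7) give
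$$\mathbb E\,\sigma(P)=2\pi i\sum_{p,q}(p_1q_2-p_2q_1)\,\mathbb E\,w_{0pq}=\operatorname{Ch}(P).$$
The last equality is (5) with $\alpha=X_1$, $\beta=X_2$ and $a=0$. Thus all four quantities in Theorem 2 are almost surely equal to $\operatorname{Ch}(P_+)-\operatorname{Ch}(P_-)$.

Similarly, $\mathbb E\operatorname{tr}\big(u(H)_{a,a+p}\,v(H)_{a+p,a}\big)$ does not depend on $a_1$. Take the expectation of (2) and sum over $a_1$ using (1):
$$\mathbb E\,\tau(u,v)=\sum_{a:\,a_1=0}\ \sum_b\mathbb E\operatorname{tr}\big(u(H)_{ab}\,v(H)_{ba}\big)(a_1-b_1)=\widehat{\mathcal T}\big(u(H)[v(H),X_1]\big).$$
So the expectations of the first and third quantities in Theorem 2 are the first and third quantities in Theorem 1. ∎

## 8. Two remarks

**The half-plane.** Take $H_-$ to be a constant above $\Delta$, and take $K=0$. Then $P_-=0$. Theorem 1 becomes the half-plane correspondence quoted in [KSV], and it also shows that $\operatorname{Ch}(P_+)$ is an integer.

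**Exponentially decaying hopping.** Finite range and (H2) were used only in Lemma 1. Suppose instead that, for some $\mu>0$,
$$\|A_{ab}\|\le Ce^{-3\mu|a-b|}\quad(A=H,H_\pm),\qquad\|(H-H_\pm)_{ab}\|\le Ce^{-3\mu|a_2|}\quad(\pm a_2\ge0).$$
Then $\|(H-H_\pm)_{ab}\|\le2Ce^{-2\mu|a-b|\mp\mu a_2}$ for all $a,b$. Sum over paths, using $H^k-H_\pm^k=\sum_{j<k}H^j(H-H_\pm)H_\pm^{k-1-j}$. This gives a constant $B>1$ with
$$\|(A^k)_{ab}\|\le B^ke^{-\mu|a-b|},\qquad\|(H^k-H_\pm^k)_{ab}\|\le B^ke^{\mp\mu a_2}.$$
The coefficients of $t_k$ grow at most exponentially in $k$, so the same bounds hold for $t_k$ with a larger $B$. Lemma 1 then holds with
$$\rho_v(r)=\sum_k|c_k|\min\{2,\,B^ke^{-\mu r}\}.$$
Splitting the sum at $B^k=e^{\mu r/2}$ shows that $\rho_v$ decays rapidly. Both theorems follow in this setting with no other change.
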